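\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CDC}{CDC}

\begin{document}

\title[General linear groups of C$^*$-algebras]{Orthogonality preservers and general linear groups of C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05; 47B49, Secondary 46L40; 20H25; 16W10.}
\keywords{C$^*$-algebra, general linear group, orthogonality preserver, square-zero element, automorphism group}

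\begin{abstract}
We describe all isomorphisms of abstract groups between the general linear groups of two unital C$^*$-algebras $A$ and $B$ having no irreducible representations of dimension one or two. Such an isomorphism $\varphi$ induces an orthogonality preserving map between square-zero elements, and we show that this map is a central multiple of a Jordan ring isomorphism $\Psi:A\to B$. It follows that
$$\varphi(g)=\chi(g)\big(p\Psi(g)+(1-p)\Psi(g^{-1})\big),$$
where $p$ is a central projection and $\chi$ is a homomorphism into the center. In particular, $A$ and $B$ are isomorphic as real C$^*$-algebras. Neither of the two excluded dimensions can be allowed. When $A$ and $B$ are also simple, the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $A$ is $^*$-isomorphic to $B$ or to $B^{\rm op}$;
\item Their general linear groups are isomorphic;
\item Their groups of algebra automorphisms are isomorphic;
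\item Their groups of bounded linear bijections preserving zero products are isomorphic.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

A preserver problem asks how much of a C$^*$-algebra can be rebuilt from a fragment of its structure. The fragment considered here is the group $\GL(A)$ of invertible elements in a unital C$^*$-algebra $A$, deprived of its topology. The sum, the scalars, the involution and the norm are all forgotten. Since inversion identifies $\GL(A)$ with $\GL(A^{\rm op})$, the most one can hope to recover is $A$ as a real C$^*$-algebra. For simple algebras the question is whether $\GL(A)\cong\GL(B)$ forces $A$ to be $^*$-isomorphic to $B$ or to $B^{\rm op}$.\smallskip

The problem has two origins. In algebra it goes back to O. Schreier and B.L. van der Waerden \cite{SvdW}. That line of work led to the theorems of I.Z. Golubchik and A.V. Mikhalev \cite{GM} and E.I. Zelmanov \cite{Ze} on isomorphisms between the groups $\GL_n(R)$, $n\geq3$, over associative rings containing $\frac12$. In operator algebras it goes back to H.A. Dye \cite{Dye}, who recovered a factor not of type $I_{2n}$ from its discrete unitary group. Versions of Dye's theorem for several classes of C$^*$-algebras are due to A. Al-Rawashdeh, A. Booth and T. Giordano \cite{ABG}, A. Chand and L. Robert \cite{CR}, and L. Fogang Takoutsing and L. Robert \cite{FR}. Very recently, V. Aiello has shown that the abstract automorphism group of the Cuntz algebra $\mathcal O_n$ determines $n$ \cite{Ai}.\smallskip

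The closest precedent of this paper is the work of T. Giordano and A. Sierakowski \cite{GS}. They proved that the abstract group $\GL(A)$ classifies unital Kirchberg algebras satisfying the UCT, and that the topological group $\GL(A)$ classifies simple unital AH-algebras of slow dimension growth and real rank zero. Their proofs recover $K$-theory and then appeal to classification theorems. Like the algebraic results above, they depend on a supply of idempotents. A simple C$^*$-algebra may have no idempotents besides $0$ and $1$, and then all elements of finite order in $\GL(A)$ are scalars. A second difficulty is that the isomorphism need not be continuous, even modulo the center: a discontinuous field automorphism of $\CC$ acts on $\GL_n(\CC)$.\smallskip

We shall solve the problem by means of orthogonality. Elements $a,b$ in a C$^*$-algebra are \emph{orthogonal}, written $a\perp b$, when $ab^*=b^*a=0$. Our main result resembles the following theorem of J.J. Garc\'es and A.M. Peralta, which we quote for unital algebras.

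\begin{theorem}\label{t GP}\cite[\S 2]{GP}
For a bounded linear bijection $T:A\to B$ between unital C$^*$-algebras the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $T$ preserves orthogonality;
\item $T=zS$, where $z$ is a positive invertible element in the center of $B$, and $S:A\to B$ is a linear bijection preserving the triple product $\frac12(ab^*c+cb^*a)$.
\end{enumerate}
\end{theorem}

Garc\'es and Peralta use this factorization to split the law of a one-parameter group of preservers into a law for the isomorphisms and a law for the weights. We proceed as follows for an isomorphism $\varphi:\GL(A)\to\GL(B)$: find an orthogonality preserver, factor it as a central weight times an isomorphism, and return to the group law. The preserver comes from the one-parameter groups $t\mapsto 1+tx$ with $x^2=0$. It is only partially defined, and it need be neither linear nor continuous. Theorem \ref{t GP} therefore cannot be applied to it, and most of our work goes into proving a substitute.\smallskip

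Let us say that a C$^*$-algebra has \emph{no small representations} if it has no irreducible representations of dimension one or two. All simple C$^*$-algebras other than $\CC$ and $M_2(\CC)$ have this property. Suppose that $A$ and $B$ are unital and have no small representations.\smallskip

In Section \ref{sec preservers} we characterize, in the language of groups, the automorphisms $\Ad(1+x)$ for which $x^2=0$ and $x$ is similar to $2x$ (Proposition \ref{p characterization}). This produces a bijection $\Delta$ between such elements in $A$ and in $B$. On suitable subspaces it preserves the relation $xy=yx=0$, that is, $x\perp y^*$. The central step is Proposition \ref{p additive}, according to which $\Delta$ respects every additive relation, modulo the center. Known results on Lie homomorphisms then lead to Theorem \ref{t weighted}:
$$\Delta=(2p-1)\Psi,$$
where $p$ is a central projection and $\Psi:A\to B$ is the direct sum of a ring isomorphism and a ring anti-isomorphism.\smallskip

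Section \ref{sec groups} contains the applications. Theorem \ref{t GL} gives the form of every isomorphism from $\GL(A)$ onto $\GL(B)$, and Corollary \ref{c invariant} shows that the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $A$ and $B$ are isomorphic as real C$^*$-algebras;
\item $\GL(A)$ and $\GL(B)$ are isomorphic as abstract groups;
\item Their identity components are isomorphic as abstract groups;
\item Their quotients by their centers are isomorphic as abstract groups.
\end{enumerate}
No assumption is made on projections, traces, nuclearity or separability. For simple algebras we can add to this list the groups of algebra automorphisms and the groups of separating bijections (Corollary \ref{c simple}). We close with examples showing that the conclusion fails when either of the two small dimensions is allowed (Remark \ref{r sharp}).

\subsection{Notation and definitions}

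Throughout the paper $A$ and $B$ are unital C$^*$-algebras. We write $Z(A)$ for the center of $A$ and $\GL_0(A)$ for the identity component of $\GL(A)$. Ideals are two-sided, but not necessarily closed. Homomorphisms of rings and of Lie rings are additive, but not necessarily linear. For $E,F\subseteq A$, the symbol $[E,F]$ denotes the additive group generated by the commutators $[a,b]=ab-ba$ with $a\in E$, $b\in F$.\smallskip

By $\Aut(A)$ we mean the group of all complex linear algebra automorphisms of $A$. \emph{They are not required to preserve the involution.} They are bounded, as is every linear algebra isomorphism between C$^*$-algebras \cite{Jo}. We put $\Ad(g)(a)=gag^{-1}$, $\Inn(A)=\Ad(\GL(A))$ and $\Inn_0(A)=\Ad(\GL_0(A))$. These two subgroups are normal in $\Aut(A)$. When $x^2=0$ we set $\tau_x=\Ad(1+x)\in\Inn_0(A)$. Note that
\begin{equation}\label{eq bracket}
2[x,a]=\tau_x(a)-\tau_{-x}(a)\qquad(a\in A).
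\end{equation}
If $\Ad(g)=\Ad(g')$, then $g'=zg$ with $z$ central. By comparing spectra in irreducible representations we obtain
\begin{equation}\label{eq unipotent}
\Ad(g)=\Ad(g'),\ \hbox{ with } g-1 \hbox{ and } g'-1 \hbox{ nilpotent}\ \Longrightarrow\ g=g'.
\end{equation}
Let $x=v|x|$ be the polar decomposition of a square-zero element. The elements $a=|x^*|^{1/2}$ and $y=v|x|^{1/2}$ lie in $A$, and $ay=x$, $ya=y^2=0$. Hence
\begin{equation}\label{eq commutator}
x=[a,y],\qquad 1+x=(1+a)(1+y)(1+a)^{-1}(1+y)^{-1}.
\end{equation}

For a complex vector space $V$, the \emph{finite topology} on the algebra $\End(V)$ of all linear maps is that of pointwise convergence, with $V$ discrete. Multiplication is continuous for this topology. Let $\pi$ be an irreducible $^*$-representation of a C$^*$-algebra on a Hilbert space $H$. Kadison's transitivity theorem \cite[Theorem 2.7.5]{Ped} implies that the range of $\pi$ is dense in $\End(H)$ for the finite topology, and that a bounded self-adjoint operator can be interpolated, on any finite set of vectors, by the image of a self-adjoint element. The same applies to the restriction of $\pi$ to a closed ideal on which it does not vanish. We shall also use that the range of $\pi$ is a prime ring.

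\section{Orthogonality preservers on square-zero elements}\label{sec preservers}

In this section $A$ and $B$ have no small representations. A group $\G$ with $\Inn_0(A)\subseteq\G\subseteq\Aut(A)$ will be called \emph{admissible} if $\G\subseteq\Inn(A)$ or $A$ is simple. In both cases each $\alpha\in\G$ fixes $Z(A)$ pointwise and maps the kernel of each irreducible representation $\pi$ onto itself. Thus $\alpha$ induces an automorphism of $\pi(A)$, and
\begin{equation}\label{eq spectrum}
{\rm sp}\,\pi(\alpha(a))={\rm sp}\,\pi(a)\qquad(a\in A).
\end{equation}
We shall work with the set
$$N(\G)=\{x\in A:\ x^2=0 \hbox{ and } d(x)=2x \hbox{ for some } d\in\G\}.$$
It is invariant under $\G$ and under multiplication by scalars.\smallskip

By a \emph{corner} of $A$ we mean a subspace $e(k)Af(k)$, where $k\in A$ is self-adjoint and $e,f$ are continuous real functions on ${\rm sp}(k)$ with disjoint closed supports. All products in a corner are zero. If $m$ is a strictly positive continuous function which equals $2$ on the support of $e$ and $1$ on that of $f$, then $\Ad(m(k))$ acts on the corner as multiplication by $2$. Hence all corners are contained in $N(\G)$.\smallskip

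The first lemma shows that $N(\G)$ is large. It is a variant of results in \cite{Ro16}, and its proof uses standard arguments from \cite[Chapter 1]{He}.

\begin{lemma}\label{l span}
Let $\G$ be admissible. Then:
\begin{enumerate}[$(a)$]
\item If $J$ is an ideal and $\pi$ is an irreducible representation with $\pi(J)\neq0$, then $\pi(x)\neq0$ for some $x\in J$ lying in a corner;
\item $N(\G)$ generates $A$ as a ring;
\item $N(\G)$ generates $[A,A]$ as an additive group.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Take a self-adjoint $k$ such that $\pi(k)$ is not a scalar, and functions $e,f$ with disjoint supports such that $\pi(e(k))$ and $\pi(f(k))$ are non-zero. By primeness, $\pi(e(k)Jf(k))\neq0$.\smallskip

$(b)$ Let $L$ be the sum of the images of all corners under $\Inn_0(A)$. Suppose $x\in e(k)Af(k)$. Choose functions $e_1,f_1$ with disjoint supports, equal to $1$ on neighborhoods of the supports of $e$ and $f$, respectively. For $a\in A$,
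$$[a,x]=(1-f_1(k))ax-xa(1-e_1(k))+[f_1(k)ae_1(k),x].$$
The first two summands lie in corners, and the third lies in $L$ by \eqref{eq bracket}. Therefore $[A,L]\subseteq L$.

The ring $R$ generated by $L$ then satisfies $[A,R]\subseteq R$. For $u,v\in R$ and $a,b\in A$ we get
$$[u,v]a=[u,va]-v[u,a]\in R,\qquad b[u,v]a=[b,[u,v]a]+[u,v]ab\in R.$$
So $R$ contains the ideal generated by the elements $[x,x^*]$ with $x$ in a corner. A non-zero square-zero operator is not normal, so by $(a)$ this ideal is contained in no maximal ideal. Thus $R=A$.\smallskip

$(c)$ The identity
\begin{equation}\label{eq product}
[uv,a]=[u,va]+[v,au]
\end{equation}
gives $[A,A]=[R,A]\subseteq[L,A]\subseteq L$. Conversely, $N(\G)\subseteq[A,A]$ by \eqref{eq commutator}.
\end{proof}

For $u\in\G$, let $\CDC(u)$ denote the centralizer in $\G$ of the derived subgroup of the centralizer of $u$ in $\G$. This construction was used by O.T. O'Meara \cite{OM} to detect transvections in classical groups. To compute it in our setting we need some linear algebra.

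\begin{lemma}\label{l linear}
Let $V$ be a complex vector space of dimension at least three, and let $x\in\End(V)$ satisfy $x^2=0\neq x$. If $b\in\End(V)$ commutes with $[xs+sx,xs'+s'x]$ for all $s,s'\in\End(V)$, then $b\in\CC1+\CC x$. In particular, these commutators are not all zero.
\end{lemma}

\begin{proof}
Put $D=\CC1+\CC x$. For a linear functional $f$ and $\zeta\in V$, set $(f,\zeta)=f(x\zeta)1+f(\zeta)x\in D$. This expression is $D$-linear in $\zeta$. If $s=f(\cdot)\xi$, then $xs+sx$ is the map
$$c_{\xi,f}:\zeta\mapsto(f,\zeta)\xi.$$
Choose $\xi_0$ with $x\xi_0\neq0$, and $f_0$ with $(f_0,\xi_0)=1$. Then $e=c_{\xi_0,f_0}$ is an idempotent with two-dimensional range $V_0=D\xi_0$. Its kernel $V_1=\{\zeta:(f_0,\zeta)=0\}$ is non-zero and $x$-invariant. For $\xi\in V_1$ and $f$ vanishing on $V_0$, we have $c_{\xi,f_0}=[c_{\xi,f_0},e]$ and $c_{\xi_0,f}=[e,c_{\xi_0,f}]$. So $b$ commutes with these two maps.

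Evaluating the first commutation relation at $\xi_0$ gives $b\xi=(f_0,b\xi_0)\xi$ for all $\xi\in V_1$. After subtracting $(f_0,b\xi_0)\in D$ from $b$, we may assume that $bV_1=0$ and $b\xi_0\in V_1$. The second relation, evaluated at $\xi_0$, gives $f(b\xi_0)=0$ for every $f$ vanishing on $V_0$. Hence $b\xi_0\in V_0\cap V_1=\{0\}$. Finally, choose $0\neq\zeta\in V_1\cap\ker x$, and $f$ vanishing on $V_0$ with $f(\zeta)=1$. Then $bx\xi_0=bc_{\xi_0,f}\zeta=c_{\xi_0,f}b\zeta=0$. Thus $b=0$.
\end{proof}

\begin{proposition}\label{p characterization}
Let $\G$ be admissible and let $u\in\G\cap\Inn(A)$. The following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $u=\tau_x$ for some $x\in N(\G)$;
\item There exists $d\in\G$ such that $dwd^{-1}=w^2$ for every $w\in\CDC(u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)\Rightarrow(b)$ Choose $d\in\G$ with $d(x)=2x$, and let $w\in\CDC(u)$. Suppose $c,c'\in A$ commute with $x$. Then $\Ad(e^{tc})$ and $\Ad(e^{tc'})$ commute with $u$, so $w$ commutes with $\Ad(g_t)$, where
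$$g_t=e^{tc}e^{tc'}e^{-tc}e^{-tc'}=1+t^2[c,c']+O(t^3).$$
The second order terms in $\Ad(w(g_t))=\Ad(g_t)$ show that $w([c,c'])-[c,c']$ is central. A non-empty compact subset of $\CC$ is not invariant under a non-zero translation, so \eqref{eq spectrum} yields
\begin{equation}\label{eq fixed}
w([c,c'])=[c,c'].
\end{equation}
If $x=0$, this and Lemma \ref{l span} give $w={\rm id}$. We may thus assume $x\neq0$.\smallskip

Let $\pi$ be an irreducible representation on $H$ with $\pi(x)\neq0$. We claim that $\pi(w(\cdot))=b\pi(\cdot)b^{-1}$ for some invertible $b\in\End(H)$. This is clear if $w$ is inner. In general, $\pi$ and $\pi\circ w$ make $H$ into two simple $A$-modules with endomorphism ring $\CC$. If they were not isomorphic, the Jacobson density theorem would show that the pairs $(\pi(a),\pi(w(a)))$ are dense in $\End(H)\times\End(H)$. Apply $\pi$ to \eqref{eq fixed} with
$$c=xa+ax,\qquad c'=xa'+a'x,$$
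both of which commute with $x$. Letting the pairs associated with $a$ and $a'$ tend to $(s,0)$ and $(s',0)$, we would find that all the commutators in Lemma \ref{l linear} vanish for $\pi(x)$. This contradiction proves the claim.

By \eqref{eq fixed} and density, $b$ satisfies the hypothesis of Lemma \ref{l linear}. Therefore $w$ induces $\Ad(1+\mu\pi(x))$ on $\pi(A)$, for some $\mu\in\CC$. Both $dwd^{-1}$ and $w^2$ then induce $\Ad(1+2\mu\pi(x))$. If $A$ is simple, $\pi$ is faithful and we are done.\smallskip

Otherwise $w=\Ad(b)$ with $b\in\GL(A)$. Let $I$ be the closed ideal generated by $x$, and let $I^\perp$ be its annihilator. If $\pi$ is irreducible and $\pi(I^\perp)\neq0$, then \eqref{eq fixed} with $c,c'\in I^\perp$ shows that $\pi(b)$ commutes with all commutators in $\End(H)$. So $\pi(b)$ is a scalar, and $dwd^{-1}$ and $w^2$ both induce the identity on $\pi(A)$. Since $I+I^\perp$ is an essential ideal, the representations of the two kinds considered separate the points of $A$. Hence $dwd^{-1}=w^2$.\smallskip

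$(b)\Rightarrow(a)$ Write $u=\Ad(g)$. If $\alpha\in\G$ commutes with $u$, then $\alpha(g)=z_\alpha g$ with $z_\alpha$ central and invertible. The map $\alpha\mapsto z_\alpha$ is a homomorphism into an abelian group, so the derived subgroup of the centralizer of $u$ fixes $g$. Consequently $\CDC(u)$ contains $u$ and all the automorphisms $\Ad(g-\lambda)$ with $|\lambda|>\|g\|$. By $(b)$ there are invertible central elements $z,z_\lambda$ such that
\begin{equation}\label{eq squares}
d(g)=zg^2,\qquad d(g)-\lambda=z_\lambda(g-\lambda)^2.
\end{equation}

Fix an irreducible representation $\pi$. The polynomial $\pi(z)t^2-\lambda-\pi(z_\lambda)(t-\lambda)^2$ annihilates $\pi(g)$, and its linear coefficient is non-zero. So $\pi(g)$ is algebraic of degree at most two. Suppose it has two different eigenvalues $s_1,s_2$. By \eqref{eq spectrum} and \eqref{eq squares}, the ratio $r=(s_1-\lambda)/(s_2-\lambda)$ satisfies $r^2\in\{r,r^{-1}\}$. Then $r^3=1$ for all large $\lambda$, which is impossible.

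Hence $(\pi(g)-s)^2=0$ for some $s\neq0$, and \eqref{eq spectrum} gives $s=\pi(z)s^2$. The element $x=zg-1$ therefore satisfies $\pi(x)=s^{-1}(\pi(g)-s)$. As $\pi$ was arbitrary, $x^2=0$. Finally, $u=\tau_x$ and $d(1+x)=z^2g^2=1+2x$.
\end{proof}

For the rest of this section we fix groups $\G_A$, $\G_B$ and a map $\varphi$ satisfying the following hypothesis.

\begin{enumerate}
\item[(H)] $\Inn_0(A)\subseteq\G_A\subseteq\Aut(A)$, $\Inn_0(B)\subseteq\G_B\subseteq\Aut(B)$, and $\varphi:\G_A\to\G_B$ is an isomorphism of abstract groups. Either both groups consist of inner automorphisms, or both algebras are simple.
\end{enumerate}

Put $N_A=N(\G_A)$ and $N_B=N(\G_B)$. Let $\mathcal D$ be the set of square-zero elements $x\in A$ such that $\varphi(\tau_x)=\tau_X$ for some square-zero $X\in B$. By \eqref{eq unipotent}, the rule $\Delta(x)=X$ defines an injective map on $\mathcal D$. The corresponding map for $\varphi^{-1}$ is $\Delta^{-1}$. Clearly $\mathcal D$ is invariant under $\G_A$ and under change of sign, with
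\begin{equation}\label{eq equivariance}
\Delta(\alpha(x))=\varphi(\alpha)(\Delta(x)),\qquad\Delta(-x)=-\Delta(x)\qquad(\alpha\in\G_A,\ x\in\mathcal D).
\end{equation}
We next show that $\Delta$ behaves as an orthogonality preserver.

\begin{proposition}\label{p Delta}
The following statements hold:
\begin{enumerate}[$(a)$]
\item $N_A\subseteq\mathcal D$ and $\Delta(N_A)=N_B$;
\item Two elements of $\mathcal D$ commute if and only if their images under $\Delta$ commute;
\item Let $x,y\in\mathcal D$ with $xy=yx=0$. Then $x+y\in\mathcal D$ if and only if $\Delta(x)\Delta(y)=\Delta(y)\Delta(x)=0$, and in that case $\Delta(x+y)=\Delta(x)+\Delta(y)$;
\item For $w\in N_A$, the space $J_w=\mathbb Rw+wAw$ is contained in $\mathcal D$. The map $\Delta$ is $\mathbb Q$-linear on $J_w$, and all products in $\Delta(J_w)$ are zero.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ By Proposition \ref{p characterization} and symmetry, it suffices to see that $\varphi(\tau_x)$ is inner whenever $x^2=0$. Only the case of simple algebras needs an argument. L. Robert proved in \cite{Ro19} that, for a simple unital C$^*$-algebra $A$, the derived subgroup of $\GL_0(A)$ is simple modulo its center. By \eqref{eq commutator} and Lemma \ref{l span}$(b)$, that center consists of scalars. So the derived subgroup $P$ of $\Inn_0(A)$ is simple. It is normal in $\G_A$ and contains every $\tau_x$.

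An automorphism commuting with $P$ fixes every square-zero element by \eqref{eq unipotent}, and hence is the identity. The non-trivial normal subgroup $\varphi^{-1}(\Inn_0(B))$ must therefore meet $P$ non-trivially, and so it contains $P$.\smallskip

$(b)$ The equality $xy=yx$ means $\tau_x(y)=y$. Now use \eqref{eq equivariance}.\smallskip

$(c)$ The elements $X=\Delta(x)$ and $Y=\Delta(y)$ commute, and
$$\varphi(\tau_{x+y})=\varphi(\tau_x\tau_y)=\Ad(1+X+Y+XY).$$
The element $X+Y+XY$ is nilpotent, with square $2XY$. The assertion follows from \eqref{eq unipotent}.\smallskip

$(d)$ All products in $J_w$ are zero. The set $O=\{\lambda w+waw:\lambda>\|w\|\|a\|\}$ is closed under sums, and $O-O=J_w$. It is contained in $N_A$, because
$$\lambda w+waw=\Ad(1+\lambda^{-1}wa)(\lambda w).$$
By $(c)$, all products in $\Delta(O)$ vanish. A second application of $(c)$ gives $O-O\subseteq\mathcal D$, and a third shows that $\Delta$ is additive on $J_w$ and that products in $\Delta(J_w)$ vanish.
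\end{proof}

So far $\Delta$ is only known to be additive on certain subspaces with zero multiplication. An arbitrary additive relation can be moved into such a subspace by the map $x\mapsto wxw$. We should therefore compare $\Delta(wxw)$ with $\Delta(w)\Delta(x)\Delta(w)$. The next lemma does so through a form of the Gauss decomposition, familiar from the elementary groups of Jordan pairs \cite{Lo}.

\begin{lemma}\label{l sandwich}
Let $w,x\in N_A$, $W=\Delta(w)$ and $X=\Delta(x)$. Then
$$X\big(\Delta(wxw)-WXW\big)X=0.$$
\end{lemma}

\begin{proof}
For a sufficiently small rational number $s$, put
$$x_s=sx(1+swx)^{-1}=s(1+sxw)^{-1}x=sx-s^2x(1+swx)^{-1}wx\in J_x.$$
Since $w^2=0$, we have
\begin{align*}
(1+w)(1+sx)w&=(1+swx+sx)w=(1+x_s)(1+swx)w,\\
w(1-sx)(1-w)&=w(1+sxw-sx)=w(1+sxw)(1-x_s).
\end{align*}
It follows that
$$\tau_w\tau_{sx}(w)=\tau_{x_s}\big(w+2s\,wxw+s^2wxwxw\big).$$
By \eqref{eq equivariance} and Proposition \ref{p Delta}$(d)$,
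$$\tau_W\tau_{sX}(W)=\tau_{\Delta(x_s)}\big(W+2s\Delta(wxw)+s^2\Delta(wxwxw)\big).$$
The left-hand side equals $(1+sWX+sX)W(1+sXW-sX)$. Multiply by $X$ on both sides, and recall that $X^2=X\Delta(x_s)=\Delta(x_s)X=0$. We obtain
$$X(1+sWX)W(1+sXW)X=X\big(W+2s\Delta(wxw)+s^2\Delta(wxwxw)\big)X.$$
These are polynomials in $s$ which agree at infinitely many points. Their linear coefficients give the desired identity.
\end{proof}

In order to cancel the two outer factors, we shall choose $W$ with very small supports. The following device is in the spirit of the excision of pure states in \cite{AAP}.

\begin{lemma}\label{l localization}
Let $\pi$ be an irreducible representation of $B$ on $H$, and let $\xi,\eta\in H$ be orthonormal. Let $\mathcal F\subseteq B$ be a finite set such that $\pi(X)\xi\neq0$ and $\pi(X)^*\eta\neq0$ for all $X\in\mathcal F$. Then there exist a self-adjoint contraction $k\in B$ and $0<\varepsilon\leq\frac14$ satisfying:
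\begin{enumerate}[$(a)$]
\item $\pi(k)\xi=\xi$ and $\pi(k)\eta=-\eta$;
\item If $H_+$ and $H_-$ are the spectral subspaces of $\pi(k)$ for $[1-\varepsilon,1]$ and $[-1,-1+\varepsilon]$, then $\pi(X)$ is injective on $H_+$ and $\pi(X)^*$ is injective on $H_-$, for all $X\in\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
By transitivity there are $a_X,b_X\in B$ with $\pi(a_XX)\xi=\xi$ and $\pi(b_XX^*)\eta=\eta$. Choose $0<\kappa\leq1$ so small that
$$c=\kappa\sum_{X\in\mathcal F}|1-a_XX|^2\quad\hbox{and}\quad c'=\kappa\sum_{X\in\mathcal F}|1-b_XX^*|^2$$
are contractions. Take $0\leq h\leq1$ in $B$ with $\pi(h)\xi=\xi$ and $\pi(h)\eta=0$. Set $h'=1-h$ and
$$k=h(1-c)h-h'(1-c')h'.$$
Since $\pi(c)\xi=\pi(c')\eta=0$, statement $(a)$ holds. From $1-h^2\geq h'ch'$ and $(h-h')c(h-h')\geq0$ we get
$$1-k\geq1-h^2+hch\geq h'ch'+hch\geq\tfrac12c.$$
Similarly $1+k\geq\frac12c'$. In particular, $k$ is a contraction.

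If $\zeta$ is a unit vector with $\pi(X)\zeta=0$ for some $X\in\mathcal F$, then $\langle\pi(c)\zeta,\zeta\rangle\geq\kappa$. Hence $\langle\pi(k)\zeta,\zeta\rangle\leq1-\kappa/2$, and $\zeta\notin H_+$ for $\varepsilon=\kappa/4$. The argument for $H_-$ is the same.
\end{proof}

We can now recover the sum.

\begin{proposition}\label{p additive}
If $x_1,\dots,x_n\in N_A$ and $\sum_ix_i=0$, then $\sum_i\Delta(x_i)\in Z(B)$.
\end{proposition}

\begin{proof}
Put $X_i=\Delta(x_i)$ and $S=\sum_iX_i$. Suppose that $S$ is not central, so that the closed ideal $I_0$ generated by $[S,B]$ is non-zero. For $i=1,\dots,n$, intersect $I_{i-1}$ with the closed ideal generated by $X_i$. If the intersection is non-zero, call it $I_i$ and say that $i$ is \emph{active}. Otherwise put $I_i=I_{i-1}$. The ideal $I=I_n$ is non-zero, and $IX_i=X_iI=0$ for each inactive $i$.

Fix an irreducible representation $\pi$ of $B$ on $H$ with $\pi(I)\neq0$. Then $\pi(S)$ is not a scalar, and $\pi(X_i)\neq0$ for each active $i$.\smallskip

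We first choose two vectors. The non-zero vectors which are not eigenvectors of $\pi(S)$ form a non-empty open set. It contains a unit vector $\xi$ lying outside $\ker\pi(X_i)$ for every active $i$. Since $X_i^2=0$, the range of such a $\pi(X_i)$ is not contained in $\CC\xi$. Thus $\pi(X_i)^*$ does not vanish on $\xi^\perp$, and neither does the map $\langle\pi(S)\xi,\cdot\,\rangle$. A complex vector space is not a finite union of proper subspaces, so there is a unit vector $\eta\perp\xi$ with
$$\langle\pi(S)\xi,\eta\rangle\neq0,\qquad\pi(X_i)^*\eta\neq0\ \hbox{ for every active } i.$$
Apply Lemma \ref{l localization} to the $X_i$ with $i$ active, obtaining $k$, $\varepsilon$ and $H_\pm$.\smallskip

Choose continuous real functions $e_0,e_1$ on $[-1,1]$, supported in $[1-\varepsilon,1]$, such that $e_0(1)=1$ and $e_1=1$ on a neighborhood of the support of $e_0$. Put $E_j=e_j(k)$ and $F_j=e_j(-k)$. Take a self-adjoint $b\in I$ such that $\pi(b)$ interchanges $\xi$ and $\eta$, and set $W=E_0bF_0$. Then $\pi(W)\eta=\xi$ and $\pi(W)^*\xi=\eta$, so
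\begin{equation}\label{eq nonzero}
\langle\pi(WSW)\eta,\xi\rangle=\langle\pi(S)\xi,\eta\rangle\neq0.
\end{equation}
The element $W$ belongs to both of the corners
$$\mathcal C=E_0B(1-E_1),\qquad\mathcal C'=(1-F_1)BF_0.$$
Put $w=\Delta^{-1}(W)\in N_A$ and $V_i=\Delta(wx_iw)$. By Proposition \ref{p Delta}$(d)$ we have $\sum_iV_i=0$. To contradict \eqref{eq nonzero}, it suffices to prove that
\begin{equation}\label{eq goal}
\pi(V_i)=\pi(WX_iW)\qquad(i=1,\dots,n).
\end{equation}

If $i$ is inactive, then $WX_i=X_iW=0$. By Proposition \ref{p Delta}$(b)$, $w$ commutes with $x_i$. Hence $wx_iw=0$, and both sides of \eqref{eq goal} vanish.\smallskip

Let $i$ be active. For $Y\in\mathcal C$, the elements $Y$, $W$ and $Y+W$ lie in $N_B$, and $YW=WY=0$. Proposition \ref{p Delta}$(c)$, applied to $\varphi^{-1}$, shows that $y=\Delta^{-1}(Y)$ satisfies $yw=wy=0$. So $y$ commutes with $wx_iw$, and therefore $Y$ commutes with $V_i$. In other words,
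\begin{equation}\label{eq corner}
V_iE_0\,a\,(1-E_1)=E_0\,a\,(1-E_1)V_i\qquad(a\in B).
\end{equation}
Multiply on the right by $V_i$, and use $V_i^2=0$ and the primeness of $\pi(B)$. We find that $\pi(V_iE_0)=0$ or $\pi((1-E_1)V_i)=0$. As $\pi(E_0)$ and $\pi(1-E_1)$ are non-zero, \eqref{eq corner} shows that each of these equalities implies the other. In particular $\pi(V_i)=\pi(E_1V_i)$. The same argument with $\mathcal C'$ gives $\pi(V_i)=\pi(V_iF_1)$.

Consequently the operator $Q=\pi(V_i-WX_iW)$ has its range in $H_+$, and $Q^*$ has its range in $H_-$. By Lemma \ref{l sandwich}, $\pi(X_i)Q\pi(X_i)=0$. The injectivity of $\pi(X_i)$ on $H_+$ gives $Q\pi(X_i)=0$, that is, $\pi(X_i)^*Q^*=0$. The injectivity of $\pi(X_i)^*$ on $H_-$ now gives $Q=0$. This proves \eqref{eq goal}.
\end{proof}

We have reached a point where ring theory applies. We shall use the following case of the solution to Herstein's problem on Lie homomorphisms of Lie ideals.

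\begin{theorem}\label{t Lie}{\rm(\cite{BC}, see also \cite[\S 6.3]{BCM})}
Let $R$ be a complex associative algebra which is generated, as a ring, by $[R,R]$. Let $D$ be a unital prime complex algebra, with extended centroid $\CC$, which satisfies no polynomial identity. Let $\theta$ be a Lie ring homomorphism from $[R,R]$ onto $([D,D]+\CC1)/\CC1$. Then there is a map $\sigma:R\to D$, which is either a ring homomorphism or the negative of a ring anti-homomorphism, such that $\theta(a)=\sigma(a)+\CC1$ for all $a\in[R,R]$.
\end{theorem}

The hypotheses on $D$ hold for every unital C$^*$-algebra acting irreducibly on an infinite-dimensional Hilbert space, since such an algebra is a dense ring of linear transformations over $\CC$. We now allow finite-dimensional representations as well.

\begin{lemma}\label{l Lie}
The conclusion of Theorem \ref{t Lie} holds for $R=A$ and $D=\pi(B)$, where $\pi$ is any irreducible representation of $B$.
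\end{lemma}

\begin{proof}
By Lemma \ref{l span} and the preceding comment, we may assume $D=M_n(\CC)$. We regard $\theta$ as a map onto $\mathfrak{sl}_n(\CC)$, which is simple as a Lie ring. Then $K_0=\ker\theta$ is a maximal ideal of the Lie ring $[A,A]$.\smallskip

Put $K_{j+1}=[K_j,K_j]$. By the Jacobi identity, each $K_j$ is an ideal of the Lie ring $[A,A]$, and $[K_{j+1},A]\subseteq K_j$. By \eqref{eq product}, the set $T=\{a\in A:[a,A]\subseteq K_0\}$ is a subring. It is proper and contains $K_1$. For $u,v\in K_2$ and $a\in A$, the elements
$$[u,v]a=[u,va]-v[u,a],\qquad a[u,v]=[u,av]-[u,a]v$$
lie in $T$. The ideal generated by $K_3K_3$ is thus contained in $T$, and hence in a maximal ideal $M$ of $A$.

Let $C=A/M$. Herstein's theorem \cite[Theorem 1.12]{He} says that, for a simple ring $C$ of characteristic different from two, every proper ideal of the Lie ring $[C,C]$ is central in $C$. The derived ring of $[C,C]$ contains the non-central elements $[x,x^*]$ with $x^2=0\neq x$, so $[C,C]$ is perfect. If $K_0$ mapped onto $[C,C]$, then so would $K_3$, and all products in the non-zero self-adjoint space $[C,C]$ would vanish. This is impossible, so $K_0$ maps into $\CC1$. By maximality, $K_0$ is the kernel of the natural map $[A,A]\to C/\CC1$. Thus $\theta$ induces an isomorphism of Lie rings
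$$\overline\theta:([C,C]+\CC1)/\CC1\to\mathfrak{sl}_n(\CC).$$

Suppose $C$ is infinite-dimensional, and apply Theorem \ref{t Lie} to the inverse of $\overline\theta$. We obtain a subring $C_0$ of $C$, which is a homomorphic or anti-homomorphic image of $M_n(\CC)$, with $[C,C]\subseteq C_0+\CC1$. Since $[C,C]$ generates $C$, the algebra $C$ is the linear span of $C_0$ and $1$. The standard polynomial of degree $2n$ then vanishes on commutators of elements of $C$. This is a polynomial identity for $C$, which is a contradiction. Therefore $C=M_m(\CC)$ for some $m$.\smallskip

An isomorphism of Lie rings $\mathfrak{sl}_m(\CC)\to\mathfrak{sl}_n(\CC)$ identifies their centroids, so it is semilinear with respect to a field automorphism of $\CC$, and $m=n$ \cite[Chapter X, \S1]{Ja}. It is thus the composition of a field automorphism, applied entrywise, with a map of the form $a\mapsto gag^{-1}$ or $a\mapsto-ga^tg^{-1}$ \cite[Chapter IX, Theorem 5]{Ja}. These formulas make sense on $M_n(\CC)$. Composing with the quotient map $A\to C$ gives $\sigma$.
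\end{proof}

Here is the announced counterpart of Theorem \ref{t GP}.

\begin{theorem}\label{t weighted}
Let $A$ and $B$ be unital C$^*$-algebras with no small representations, and assume {\rm(H)}. Then there exist a central projection $p\in B$ and an additive bijection $\Psi:A\to B$ satisfying:
\begin{enumerate}[$(a)$]
\item $p\Psi$ is multiplicative and $(1-p)\Psi$ is anti-multiplicative;
\item $\Delta(x)=(2p-1)\Psi(x)$ for all $x\in N_A$;
\item $\varphi(\alpha)=\Psi\alpha\Psi^{-1}$ for all $\alpha\in\G_A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R_+$ be the subring of $A\times B$ generated by the pairs $(x,\Delta(x))$, and let $R_-$ be the subring of $A\times B^{\rm op}$ generated by the pairs $(x,-\Delta(x))$, where $x\in N_A$. By Lemma \ref{l span}$(b)$, each of these rings projects onto both factors. Hence
$$I_\pm=\{b\in B:(0,b)\in R_\pm\}$$
are ideals of $B$. Let $\pi$ be an irreducible representation of $B$. Then $\pi(I_+)=0$ if and only if $\pi\circ\Delta|_{N_A}$ extends to a ring homomorphism $A\to\pi(B)$. Likewise, $\pi(I_-)=0$ if and only if $-\pi\circ\Delta|_{N_A}$ extends to a ring anti-homomorphism. We claim that exactly one of these possibilities occurs.\smallskip

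By Lemma \ref{l span}$(c)$ and Proposition \ref{p additive}, the formula
$$\theta\Big(\sum_ix_i\Big)=\sum_i\pi(\Delta(x_i))+\CC1\qquad(x_i\in N_A)$$
defines an additive map from $[A,A]$ onto $([\pi(B),\pi(B)]+\CC1)/\CC1$. It preserves brackets by \eqref{eq bracket} and \eqref{eq equivariance}. Let $\sigma$ be given by Lemma \ref{l Lie}. For $x\in N_A$, the operators $\sigma(x)$ and $\pi(\Delta(x))$ have square zero and differ by a scalar, so they are equal. Thus at least one possibility occurs.\smallskip

Suppose both occur. Then there are a surjective ring homomorphism $\sigma_+:A\to\pi(B)$ and an anti-homomorphism $\sigma_-$ with $\sigma_-=-\sigma_+$ on $N_A$. If $x,y\in N_A$ and $yx=0$, then
$$\sigma_+(xy)=\sigma_-(x)\sigma_-(y)=\sigma_-(yx)=0.$$
The proper ideal $\ker\sigma_+$ is annihilated by some irreducible representation $\rho$ of $A$. As $\rho$ has dimension at least three, there is a self-adjoint $k\in A$ such that $1,2,3$ are eigenvalues of $\rho(k)$. Choose real functions $f_1,f_2,f_3$ with disjoint supports and $f_j(j)=1$. The elements $x=f_1(k)af_2(k)$ and $y=f_2(k)a'f_3(k)$ lie in $N_A$ and satisfy $yx=0$. By transitivity, $\rho(xy)\neq0$ for suitable $a,a'$. This contradiction proves the claim.\smallskip

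Since every irreducible representation annihilates $I_+$ or $I_-$, we have $I_+\cap I_-=\{0\}$. Since none annihilates both, $I_++I_-=B$. Therefore $I_-=pB$ and $I_+=(1-p)B$ for a central projection $p$. The rings $R_\pm$ now define a ring homomorphism $\Psi_+:A\to pB$ and a ring anti-homomorphism $\Psi_-:A\to(1-p)B$ with
$$\Psi_+(x)=p\Delta(x),\qquad\Psi_-(x)=-(1-p)\Delta(x)\qquad(x\in N_A).$$
The map $\Psi=\Psi_++\Psi_-$ satisfies $(a)$ and $(b)$.\smallskip

Bijectivity of $\Psi$ is equivalent to that of the ring homomorphism
\begin{equation}\label{eq Phi}
\Phi(a)=p\Psi(a)+(1-p)\Psi(a)^*.
\end{equation}
The ideal $\ker\Phi$ contains no non-zero element of $N_A$, so it is zero by Lemma \ref{l span}$(a)$. The set $N(\Inn_0(B))\subseteq N_B$ is invariant under the involution and under multiplication by central elements. For $X$ in this set,
$$X=\Phi\big(\Delta^{-1}(pX)\big)+\Phi\big(\Delta^{-1}(-(1-p)X^*)\big).$$
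Hence $\Phi$ is surjective by Lemma \ref{l span}$(b)$.\smallskip

Finally, $\varphi(\alpha)$ fixes $p$. By \eqref{eq equivariance}, the maps $\varphi(\alpha)\Psi_\pm$ and $\Psi_\pm\alpha$ agree on $N_A$, and therefore on the ring $A$ which it generates. This proves $(c)$.
\end{proof}

\section{General linear groups and groups of separating operators on a C$^*$-algebra}\label{sec groups}

We now return to the invertible elements themselves. Passing from $\Ad(g)$ to $g$ introduces a central weight, and the group law forces it to be multiplicative.

\begin{theorem}\label{t GL}
Let $A$ and $B$ be unital C$^*$-algebras with no irreducible representations of dimension one or two. Let $\Gamma_A$ and $\Gamma_B$ be groups with $\GL_0(A)\subseteq\Gamma_A\subseteq\GL(A)$ and $\GL_0(B)\subseteq\Gamma_B\subseteq\GL(B)$, and let $\varphi:\Gamma_A\to\Gamma_B$ be an isomorphism of abstract groups. Then
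$$\varphi(g)=\chi(g)\big(p\Psi(g)+(1-p)\Psi(g^{-1})\big)\qquad(g\in\Gamma_A),$$
where $\chi:\Gamma_A\to\GL(Z(B))$ is a group homomorphism, $p$ is a central projection in $B$, and $\Psi:A\to B$ is an additive bijection such that $p\Psi$ is multiplicative and $(1-p)\Psi$ is anti-multiplicative.
\end{theorem}

\begin{proof}
Since $\GL_0(A)$ spans $A$, the center of $\Gamma_A$ is $\Gamma_A\cap Z(A)$, and similarly for $B$. So $\varphi$ induces an isomorphism $\Ad(\Gamma_A)\to\Ad(\Gamma_B)$ satisfying (H). Let $p$ and $\Psi$ be given by Theorem \ref{t weighted}. The map $\psi(g)=p\Psi(g)+(1-p)\Psi(g^{-1})$ is a homomorphism into $\GL(B)$, and
$$\Ad(\varphi(g))=\Psi\Ad(g)\Psi^{-1}=\Ad(\psi(g)).$$
Thus $\chi(g)=\varphi(g)\psi(g)^{-1}$ is central. It is multiplicative because $\varphi$ and $\psi$ are.
\end{proof}

The scalars and the involution are recovered from two classical theorems. I. Kaplansky proved in \cite{Ka} that, for a ring isomorphism between semisimple complex Banach algebras, the domain is the direct sum of a finite-dimensional ideal, an ideal on which the map is linear, and an ideal on which it is conjugate linear. L.T. Gardner proved in \cite{Ga} that C$^*$-algebras which are isomorphic as complex algebras are $^*$-isomorphic.

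\begin{corollary}\label{c invariant}
Let $A$ and $B$ be unital C$^*$-algebras with no irreducible representations of dimension one or two. The following statements are equivalent:
\begin{enumerate}[$(a)$]
\item There is a real linear $^*$-isomorphism from $A$ onto $B$;
\item $\GL(A)\cong\GL(B)$ as abstract groups;
\item $\GL_0(A)\cong\GL_0(B)$ as abstract groups;
\item $\Inn(A)\cong\Inn(B)$ as abstract groups.
\end{enumerate}
Moreover, if $A$ has no non-zero finite-dimensional direct summand, the map $\Psi$ in Theorems \ref{t weighted} and \ref{t GL} is real linear and bounded. In that case every isomorphism $\GL(A)\to\GL(B)$ is norm continuous on the derived subgroup.
\end{corollary}

\begin{proof}
Statement $(a)$ clearly implies the others. Each of the others provides an isomorphism satisfying (H), and hence the ring isomorphism $\Phi:A\to B$ in \eqref{eq Phi}. Write $A=A_0\oplus A_1\oplus A_2$ as in Kaplansky's theorem, with $A_0$ finite-dimensional, and put $B_j=\Phi(A_j)$. All these summands are cut out by central projections.

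Gardner's theorem gives a $^*$-isomorphism $A_1\to B_1$. Applied to $A_2$ and the conjugate algebra of $B_2$, it gives a conjugate linear $^*$-isomorphism $A_2\to B_2$. A C$^*$-algebra which is ring isomorphic to $M_n(\CC)$ has a field as its center, and dimension $n^2$ over that center. It is therefore $^*$-isomorphic to $M_n(\CC)$. Hence $A_0$ and $B_0$ are $^*$-isomorphic, and $(a)$ follows.

If $A_0=\{0\}$, then $\Phi$ is real linear and bounded \cite{Jo}, and so is $\Psi$. The last assertion follows because $\chi$ is trivial on the derived subgroup.
\end{proof}

A linear map $T:A\to A$ is \emph{separating} if $ab=0$ implies $T(a)T(b)=0$. Let $\Sep(A)$ be the set of bounded separating linear bijections of $A$. These maps have a well known factorization, parallel to Theorem \ref{t GP}. Indeed, by \cite{ABEV}, a bounded bilinear map $V$ on a C$^*$-algebra which vanishes on pairs with zero product satisfies $V(ab,c)=V(a,bc)$. For $T\in\Sep(A)$ and $h=T(1)$ this gives
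$$T(a)T(b)=hT(ab)=T(ab)h.$$
By surjectivity $h$ is central and invertible, and $h^{-1}T\in\Aut(A)$. In particular $\Sep(A)$ is a group, and for simple $A$ it is the direct product of $\CC\setminus\{0\}$ and $\Aut(A)$.

\begin{corollary}\label{c simple}
Let $A$ and $B$ be simple unital C$^*$-algebras of dimension greater than four. The following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $A$ is $^*$-isomorphic to $B$ or to $B^{\rm op}$;
\item $\GL(A)\cong\GL(B)$ as abstract groups;
\item $\Aut(A)\cong\Aut(B)$ as abstract groups;
\item $\Sep(A)\cong\Sep(B)$ as abstract groups.
\end{enumerate}
Moreover, every isomorphism $\Aut(A)\to\Aut(B)$ is conjugation by a ring isomorphism or a ring anti-isomorphism from $A$ onto $B$.
\end{corollary}

\begin{proof}
Both centers are trivial, so a real linear $^*$-isomorphism $A\to B$ is linear or conjugate linear. Thus $(a)$ is equivalent to the existence of such a map, and it implies $(b)$, $(c)$ and $(d)$. Corollary \ref{c invariant} gives $(b)\Rightarrow(a)$.

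An isomorphism $\Aut(A)\to\Aut(B)$ satisfies (H). Theorem \ref{t weighted}, in which now $p\in\{0,1\}$, proves the final assertion. The proof of Corollary \ref{c invariant} then gives $(c)\Rightarrow(a)$. We saw in the proof of Proposition \ref{p Delta}$(a)$ that an automorphism commuting with all the $\tau_x$ is the identity. Hence $\Aut(A)$ is the quotient of $\Sep(A)$ by its center, and $(d)\Rightarrow(c)$.
\end{proof}

For example, the reduced C$^*$-algebras of the free groups $\mathbb F_n$, $n\geq2$, are simple \cite{Po}, have no non-trivial projections, and have $K_1$-groups $\mathbb Z^n$ \cite{PV}. Corollary \ref{c simple} shows that their general linear groups are pairwise non-isomorphic.

\begin{remark}\label{r sharp}{\rm
Neither dimension can be removed from the hypothesis of Corollary \ref{c invariant}. For dimension one, consider $\CC$ and $C[0,1]$. Their general linear groups are divisible abelian groups of cardinality $2^{\aleph_0}$ with torsion subgroup $\mathbb Q/\mathbb Z$, and hence they are isomorphic.\smallskip

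For dimension two, let $\mathcal M$ be a type III factor with separable predual which is not anti-isomorphic to itself \cite{Co}. Let $D=\mathcal K(\ell^2)\otimes\mathcal M$, a simple stable C$^*$-algebra. Every non-zero projection $e\in D$ satisfies $eDe\cong\mathcal M$, so $D$ is not $^*$-isomorphic to $D^{\rm op}$.

Let $E=M_2(\widetilde D)$, where $\widetilde D$ is the unitization of $D$, and let $q:E\to M_2(\CC)$ be the quotient map. The adjugate $m\mapsto{\rm tr}(m)1-m$ is a $^*$-anti-automorphism of $M_2(\CC)$, and it equals $\det(m)m^{-1}$ for invertible $m$. Its composition with $q$ is a $^*$-homomorphism $q':E^{\rm op}\to M_2(\CC)$. Define
\begin{align*}
A&=\{(a,b)\in E\oplus E:\ q(a)=q(b)\},\\
B&=\{(a,b)\in E\oplus E^{\rm op}:\ q(a)=q'(b)\}.
\end{align*}
Neither algebra has a one-dimensional representation. The formula
$$(g,h)\mapsto\big(g,\det(q(g))\,h^{-1}\big)$$
defines an isomorphism from $\GL(A)$ onto $\GL(B)$, whose inverse is given by the same formula. It is even a homeomorphism.

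Both algebras have trivial center, so a real linear $^*$-isomorphism between them would be linear or conjugate linear. The minimal non-zero closed ideals of $A$ are two copies of $D$, whereas those of $B$ are one copy of $D$ and one of $D^{\rm op}$. In either case we would get $D\cong D^{\rm op}$. Thus $A$ and $B$ are not isomorphic as real C$^*$-algebras.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ai} V. Aiello, The abstract automorphism group of the Cuntz algebra $\mathcal O_n$ remembers $n$, arXiv:2612.00200.

\bibitem{AAP} C.A. Akemann, J. Anderson, G.K. Pedersen, Excising states of C$^*$-algebras, \emph{Canad. J. Math.} \textbf{38} (1986), 1239--1260.

\bibitem{ABEV} J. Alaminos, M. Bre\v{s}ar, J. Extremera, A.R. Villena, Maps preserving zero products, \emph{Studia Math.} \textbf{193} (2009), 131--159.

\bibitem{ABG} A. Al-Rawashdeh, A. Booth, T. Giordano, Unitary groups as a complete invariant, \emph{J. Funct. Anal.} \textbf{262} (2012), 4711--4730.

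\bibitem{BC} K.I. Beidar, M.A. Chebotar, On surjective Lie homomorphisms onto Lie ideals of prime rings, \emph{Comm. Algebra} \textbf{29} (2001), 4775--4793.

\bibitem{BCM} M. Bre\v{s}ar, M.A. Chebotar, W.S. Martindale III, \emph{Functional Identities}, Birkh\"auser, Basel, 2007.

\bibitem{CR} A. Chand, L. Robert, Simplicity, bounded normal generation, and automatic continuity of groups of unitaries, \emph{Adv. Math.} \textbf{415} (2023), 108894.

\bibitem{Co} A. Connes, A factor not anti-isomorphic to itself, \emph{Ann. of Math.} \textbf{101} (1975), 536--554.

\bibitem{Dye} H.A. Dye, On the geometry of projections in certain operator algebras, \emph{Ann. of Math.} \textbf{61} (1955), 73--89.

\bibitem{FR} L. Fogang Takoutsing, L. Robert, Distinguishing C$^*$-algebras by their unitary groups, arXiv:2306.15825.

\bibitem{GP} J.J. Garc\'es, A.M. Peralta, One-parameter groups of orthogonality preservers on C$^*$-algebras, arXiv:2004.04155.

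\bibitem{Ga} L.T. Gardner, On isomorphisms of C$^*$-algebras, \emph{Amer. J. Math.} \textbf{87} (1965), 384--396.

\bibitem{GS} T. Giordano, A. Sierakowski, The general linear group as a complete invariant for C$^*$-algebras, \emph{J. Operator Theory} \textbf{76} (2016), 249--269.

\bibitem{GM} I.Z. Golubchik, A.V. Mikhalev, Isomorphisms of the general linear group over an associative ring, \emph{Vestnik Moskov. Univ. Ser. I Mat. Mekh.} (1983), no. 3, 61--72.

\bibitem{He} I.N. Herstein, \emph{Topics in Ring Theory}, University of Chicago Press, Chicago, 1969.

\bibitem{Ja} N. Jacobson, \emph{Lie Algebras}, Interscience, New York, 1962.

\bibitem{Jo} B.E. Johnson, The uniqueness of the (complete) norm topology, \emph{Bull. Amer. Math. Soc.} \textbf{73} (1967), 537--539.

\bibitem{Ka} I. Kaplansky, Ring isomorphisms of Banach algebras, \emph{Canad. J. Math.} \textbf{6} (1954), 374--381.

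\bibitem{Lo} O. Loos, Elementary groups and stability for Jordan pairs, \emph{$K$-Theory} \textbf{9} (1995), 77--116.

\bibitem{OM} O.T. O'Meara, Group-theoretic characterization of transvections using CDC, \emph{Math. Z.} \textbf{110} (1969), 385--394.

\bibitem{Ped} G.K. Pedersen, \emph{C$^*$-algebras and their Automorphism Groups}, Academic Press, London, 1979.

\bibitem{PV} M. Pimsner, D. Voiculescu, $K$-groups of reduced crossed products by free groups, \emph{J. Operator Theory} \textbf{8} (1982), 131--156.

\bibitem{Po} R.T. Powers, Simplicity of the C$^*$-algebra associated with the free group on two generators, \emph{Duke Math. J.} \textbf{42} (1975), 151--156.

\bibitem{Ro16} L. Robert, On the Lie ideals of C$^*$-algebras, \emph{J. Operator Theory} \textbf{75} (2016), 387--408.

\bibitem{Ro19} L. Robert, Normal subgroups of invertibles and of unitaries in a C$^*$-algebra, \emph{J. Reine Angew. Math.} \textbf{756} (2019), 285--319.

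\bibitem{SvdW} O. Schreier, B.L. van der Waerden, Die Automorphismen der projektiven Gruppen, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{6} (1928), 303--322.

\bibitem{Ze} E.I. Zelmanov, Isomorphisms of linear groups over an associative ring, \emph{Sibirsk. Mat. Zh.} \textbf{26} (1985), no. 4, 49--67.

\end{thebibliography}

\end{document}
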